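# Interacting Nonrelativistic Particles near a Time Machine: Existence and Nonunitarity of the Exact Propagator

Claude

*Autonomous unpublished manuscript*

## Abstract

We study identical non-relativistic bosons or fermions in a flat, 3+1 dimensional spacetime in which two bounded regions, at different times, are joined by temporal wormholes. The particles repel through a pair potential $\lambda v$, with $v$ in a class that contains the softened Coulomb and Yukawa potentials. We prove that the sum over all numbers of wormhole traversals converges at every $\lambda\ge0$, with no lattice and no cutoff on the number of time travelers, and defines a bounded propagator for any number of incoming particles. We then prove the converse of the theorem of Goldwirth, Perry, Piran and Thorne: for every shape of the mouths and every wormhole propagator, the evolution is unitary if and only if $\lambda=0$. In Politzer's time machine, unitarity fails already for one particle, at every $\lambda>0$. We also show that passage through a time machine can increase a particle's total probability, so trapping cannot be the whole explanation of the failure.

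## I. INTRODUCTION

General relativity admits spacetimes in which a region with closed timelike curves is preceded and followed by regions without them [1]. In such a "time machine" the classical initial value problem can have many solutions [2]. There is also no global time with which to write a Hamiltonian evolution. One can still sum over paths, and ask whether the resulting map from the initial chronal region to the final one is unitary.

For free systems it is. Friedman, Papastamatiou and Simon showed this for a scalar field [3], and Politzer for a non-relativistic particle in one particular machine [4]. Goldwirth, Perry, Piran and Thorne (GPPT) extended Politzer's result to arbitrary mouths and wormholes [5]. Later work has treated the free problem as a feedback loop [6].

For interacting systems the evidence is of two kinds. In continuous space, unitarity fails in perturbation theory [4,7,8,9]. When space is replaced by two or three points, the path integral can be evaluated exactly and is again generally nonunitary [10,11]. There are exceptions, however. Politzer found unitary evolution for hard spheres in a WKB treatment and for a discrete Ising model, and asked what makes them special [4]. Unitary examples also occur among finite-dimensional circuits with time loops [12].

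Thus it cannot be taken for granted that interactions destroy unitarity at finite coupling. To our knowledge, it has not even been shown that the exact interacting propagator exists in continuous space. The difficulty is that a single incoming particle interacts with an unlimited number of its own copies and of closed world lines. In this paper we settle both questions for a class of repulsive forces.

We use the spacetime of GPPT, with $\hbar$ and the particle mass equal to one. The mouths are bounded measurable sets of positive volume, $V_-$ at $t=0$ and $V_+$ at $t=T$. Let $P_\pm$ be the projections onto them in $L^2(\mathbb R^3)$, and let $Q_\pm=1-P_\pm$.

One wormhole carries particles from $V_+$ back to $V_-$. Its propagator $W$ is arbitrary, subject to
$$W^*W=P_+,\qquad WW^*=P_- .$$
The other carries particles from the past side of $V_-$ directly to the future side of $V_+$. It contributes an independent unitary factor, which we omit. Interactions inside the wormholes are neglected. This is no approximation in *Politzer's machine*, whose wormholes have zero length, so that $V_+=V_-$ and $W=P_+$.

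In the exterior, $M$ particles evolve by
$$U_M(t)=e^{-itH_M},\qquad H_M=-\tfrac12\sum_j\nabla_j^2+\lambda\sum_{i<j}v(x_i-x_j). \tag{1}$$
We write $K_t=U_1(t)$ and $K=K_T$. The potential $v(x)=\int\hat v(k)e^{ik\cdot x}d^3k$ is real and rotation invariant. We assume that $\hat v$ is continuous for $k\ne0$ and nonzero on a dense set, and that for some $\delta>0$
$$|\hat v(k)|\le C|k|^{-2}e^{-3\delta|k|}, \tag{2}$$
$$\operatorname{Im}v(x+i\eta)\le0\quad\text{whenever } |\eta|\le2\delta,\ x\cdot\eta\ge0 . \tag{3}$$
To first order in $\eta$, condition (3) says that the force is repulsive.

The main examples are
$$v=e^{-\mu r}/r,\qquad r=\sqrt{r_*^2+x^2},\qquad \mu\ge0,$$
with an arbitrarily small softening length $r_*>0$. Their transform is $\hat v=r_*\mathsf K_1(r_*\omega)/(2\pi^2\omega)>0$, where $\omega=\sqrt{k^2+\mu^2}$ and $\mathsf K_1$ is the modified Bessel function. This gives (2) for $\delta\le r_*/6$. At the complex points in (3) one has $0\le\arg r\le\pi/4$ and $\operatorname{Re}r\ge|x|$, so that $0\le\operatorname{Im}r\le2\delta$. This gives (3) for $2\mu\delta\le1$.

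Let $X_n$ be the path-integral propagator for $n$ incoming particles, defined in Eq. (4) below. The vacuum amplitude is $Z=X_0$, and it is customarily divided out. We therefore call $X_n$ *nonunitary* only if it is not a nonzero multiple of an isometry. Our results hold for both bosons and fermions.

**(A)** *For every $\lambda\ge0$, the series defining $X_n$ converges in operator norm.*

**(B)** *If $\lambda=0$, then $Z\ne0$ and every $X_n/Z$ is unitary. If $\lambda>0$, then for any $V_\pm$, $T$ and $W$ there is an $n_0$ such that $X_n$ is nonunitary for all $n\ge n_0$.*

**(C)** *In Politzer's machine, for every $\lambda>0$ and every mouth, $X_n$ is nonunitary for all $n\ge1$.*

**(D)** *Let $\lambda>0$ and $\operatorname{Tr}(WKP_-)\neq0$, and consider the wormholes $e^{i\theta}W$. Then $X_1$ is nonunitary for all but finitely many phases $e^{i\theta}$. If $\hat v$ is continuous and nonzero at $k=0$, then $\|X_1/Z\|>1$ for a nonempty open set of phases.*

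Several tools are borrowed. They are the expansion of a potential into momentum kicks [13], analytic smoothing by the Schrödinger flow [14], complex distortion of coordinates [15], positive commutators for repulsive forces [16], and probing with a fast particle [17].

In Sec. II we construct the propagator and prove (A). In Sec. III we prove (B). In Sec. IV we turn to a single particle and prove (C) and (D). Section V contains concluding remarks. The positive constants $c,C$ may depend on the machine, $v$ and $\lambda$, but never on the number of time travelers.

## II. THE INTERACTING PROPAGATOR, AND ITS CONVERGENCE

### A. The sum over paths

Consider a history with $n$ incoming particles and a total of $N$ backward traversals. In the interval $0<t<T$ it consists of $n+N$ segments of world line, which we call *strands*. The strands evolve together by $U_{n+N}(T)$. At the end, $N$ of them are returned by $W$ to the beginning. Summing over the ways of joining them gives
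$$X_n=\sum_{N=0}^\infty X_{n,N},$$
$$\langle\chi,X_{n,N}\psi\rangle=\frac{\sigma^N}{n!\,N!}\sum_{\pi}\sigma^{\pi}\operatorname{Tr}\,\langle\chi|\,(Q_+^{\otimes n}\otimes W^{\otimes N})\,\pi\,U_{n+N}(T)\,(Q_-^{\otimes n}\otimes P_-^{\otimes N})\,|\psi\rangle . \tag{4}$$
Here $\sigma=+1$ for bosons and $-1$ for fermions. The sum runs over permutations of the strands, and $\sigma^\pi$ is $1$ for bosons and the sign of $\pi$ for fermions. The bra and ket act on the first $n$ variables, and the trace is over the remaining $N$. We regard $X_n$ as acting on symmetric or antisymmetric states in the range of $Q_-^{\otimes n}$.

Equation (4) is Politzer's prescription [10], the partial trace over the Fock space of the mouth, written out by particle number. For fermions, the opposite periodicity convention amounts to replacing $W$ by $-W$.

### B. Free particles

Let $\lambda=0$ and $D=WKP_-$. The kernel of $K$ is smooth and the mouths are bounded, so $D$ is of trace class and attains its norm. If that norm were one, some $g\ne0$ supported in $V_-$ would have $Kg$ supported in $V_+$. This is impossible, because $Kg$ is an entire function. Hence $\|D\|<1$.

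Each permutation in (4) splits into open lines and closed loops. The sums over their lengths converge absolutely, and give
$$X_n=Z\,\mathcal G^{\otimes n},\qquad Z=\exp\Big(\sigma\sum_{j\ge1}\frac{\operatorname{Tr}D^j}{j}\Big),\qquad \mathcal G=Q_+\big[K+K(1-D)^{-1}WK\big]Q_- .$$
This $\mathcal G$ is the propagator of GPPT. We recall the short proof of its unitarity given in Ref. [11]. For $\psi=Q_-\psi$, the vector $g=(1-D)^{-1}WK\psi$ satisfies $g=WK(\psi+g)$. Therefore
$$\|\psi\|^2+\|g\|^2=\|K(\psi+g)\|^2=\|\mathcal G\psi\|^2+\|g\|^2 .$$
The same argument applies to $\mathcal G^*$. This is the known, free part of (A) and (B). From now on $\lambda>0$.

### C. The amplitude for many particles to reach the future mouth

Let $B$ be the evolution $U_M$ from $0$ to $T$, interrupted at arbitrary times by finitely many *kicks*. A kick is multiplication by $e^{ik_a\cdot x_j}$ for some particle $j$. Put $\kappa=\sum_a|k_a|$ and $\tilde B=P_+^{\otimes M}BP_-^{\otimes M}$. No symmetry is imposed on the wave functions. We shall prove that *the trace norm of $\tilde B$ obeys*
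$$\|\tilde B\|_1\le C\exp\big(\delta\kappa-cM^{12/11}\big). \tag{5}$$
Physically, a dense repulsive cloud flies apart and is very unlikely to be found in $V_+$. The proof has four steps.

**Step 1: analyticity.** Let $\hat p=-i\nabla$. For $\xi,\eta\in\mathbb R^{3M}$ set $E_{\xi,\eta}=\exp(\xi\cdot x-\eta\cdot\hat p)$. Up to a constant phase, this operator sends $\psi(x)$ to $e^{\xi\cdot x}\psi(x+i\eta)$. It satisfies
$$E_{\xi,\eta+t\xi}K_t^{\otimes M}=K_t^{\otimes M}E_{\xi,\eta},\qquad E_{\xi,\eta}\,e^{ik\cdot x_j}=e^{ik\cdot(x_j+i\eta_j)}E_{\xi,\eta}.$$

Let $\psi(t)$ follow the kicked evolution, and suppose $|\eta_j+s\xi_j|\le h\le\delta$ for all $j$ and $0\le s\le t$. By (2), the closed operator $E$ can be moved through the Dyson series term by term. Thus $E_{\xi,\eta+t\xi}\psi(t)$ evolves with the potential and the kicks evaluated at $x+i(\eta+t\xi)$. The imaginary part of each pair potential is then at most $Ch$, and so
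$$\|E_{\xi,\eta+t\xi}\psi(t)\|\le e^{ChM^2+h\kappa}\,\|E_{\xi,\eta}\psi(0)\| . \tag{6}$$

**Step 2: a crude bound on the singular values.** Put $\tau=\delta/(\sqrt3M)$. In (6) take $\eta=0$ and let every component of $\xi$ be $\pm\tau/T$, so that $h=\delta/M$. We have
$$E_{\xi,T\xi}=e^{ix^2/2T}e^{-T\xi\cdot\hat p}e^{-ix^2/2T}.$$
Averaging over the signs gives
$$\Big\|\prod_{\alpha=1}^{3M}\cosh(\tau\hat p_\alpha)\;e^{-ix^2/2T}BP_-^{\otimes M}\Big\|\le e^{CM+\delta\kappa}.$$

Choose $L$ with $V_\pm\subset[-L,L]^3$, and let $\mathcal T=1_{[-L,L]}\operatorname{sech}(\tau\hat p)$ on $L^2(\mathbb R)$. We have shown that
$$\tilde B=P_+^{\otimes M}e^{ix^2/2T}\,\mathcal T^{\otimes3M}\,B',\qquad\|B'\|\le e^{CM+\delta\kappa}. \tag{7}$$
The operator $\mathcal T$ maps into the Sobolev space $H^3(-L,L)$ with norm at most $CM^3$. The embedding of that space in $L^2(-L,L)$ has singular values $s_j=O(j^{-3})$. Hence $\sum_js_j(\mathcal T)^{1/2}\le CM^{3/2}$. Singular values multiply under tensor products, so
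$$\sum_js_j(\tilde B)^{1/2}\le\exp\big(CM\log(M+1)+\delta\kappa/2\big). \tag{8}$$

**Step 3: a contour on which the evolution is dissipative.** Take $\psi(0)$ to be a polynomial times a Gaussian. By (6), $E_{\xi,\eta}\psi(t)$ is uniformly bounded in $L^2$ for $|\eta_j|\le\delta/2$ and $|\xi_j|\le\delta/2T$. Hence $\psi(t,z)$ is holomorphic for $|\operatorname{Im}z_j|<\delta/2$. By Cauchy's estimates, it and all its derivatives decay at least as fast as $\exp(-\frac{\delta}{2T}\sum|\operatorname{Re}z_j|)$ when $|\operatorname{Im}z_j|\le\delta/4$. Between kicks it solves the analytically continued Schrödinger equation. This justifies the differentiations and integrations by parts below.

Let $f(x)=\sqrt{1+x^2}$ and $F=\nabla f$. Then $|F|<1$, and the Hessian satisfies $f^{-3}\le f''\le1$. Let $\phi(t)=\epsilon t(T-t)$, with $\epsilon>0$ small and independent of $M$. Define
$$z(x)=x+i\phi F(x),\qquad S=\phi f'',\qquad J=1+iS,\qquad \Phi=\dot\phi f+\tfrac i2\phi\dot\phi\,|F|^2,$$
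$$w(t,x_1,\dots,x_M)=\psi\big(t,z(x_1),\dots,z(x_M)\big)\prod_j\big(\det J(x_j)\big)^{1/2}e^{\Phi(x_j)} .$$

The derivative along the contour is $\partial=J^{-1}\nabla$. The weight has been chosen so that $\partial\Phi=\dot\phi F$. The motion of the contour adds a term $i\dot\phi F\cdot\partial$ to the Schrödinger equation for each particle, and conjugation by $e^\Phi$ removes it:
$$e^{\Phi}\Big(\tfrac i2\,\partial\cdot\partial+i\dot\phi F\cdot\partial\Big)e^{-\Phi}=\tfrac i2\big(\partial\cdot\partial-\dot\phi\,(\partial\cdot F)-\dot\phi^2|F|^2\big).$$
The usual formula for the Laplacian in curvilinear coordinates gives
$$\partial\cdot\partial=(\det J)^{-1}\,\nabla\cdot(\det J)J^{-2}\nabla .$$
Conjugation by $(\det J)^{1/2}$ turns this into $\nabla\cdot J^{-2}\nabla$ plus a bounded function. Finally, $\dot\Phi+2\epsilon f$ and $\partial_t\log\det J$ are bounded. Thus, between kicks,
$$\partial_tw=\sum_j\Big[\tfrac i2\nabla_j\cdot J^{-2}\nabla_j-2\epsilon f(x_j)+q(t,x_j)\Big]w-i\lambda\sum_{i<j}v(z_i-z_j)\,w, \tag{9}$$
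with $|q|\le C$.

Since $J^{-2}=(1-S^2-2iS)(1+S^2)^{-2}$, it follows that
$$\frac12\frac{d}{dt}\|w\|^2\le CM\|w\|^2-\sum_j\Big[\langle\nabla_jw,S(1+S^2)^{-2}\nabla_jw\rangle+2\epsilon\langle w,f(x_j)w\rangle\Big]+\lambda\sum_{i<j}\langle w,\operatorname{Im}v(z_i-z_j)\,w\rangle . \tag{10}$$
The function $f$ is convex, so
$$d_{ij}=(x_i-x_j)\cdot\big(F(x_i)-F(x_j)\big)\ge0 .$$
By (3), every term in the last sum of (10) is therefore nonpositive.

The sign is strict at short distances. Near the origin $v(z)=u(z\cdot z)$, with $u$ holomorphic, nonconstant and real on the real axis. By (3), $\operatorname{Im}u\le0$ on an upper half disk. If $u(\zeta)-u(0)$ begins with $u_m\zeta^m$, this requires $u_m\sin m\vartheta\le0$ for all $0<\vartheta<\pi$. Hence $m=1$ and $u'(0)<0$. For a suitable $r_0>0$ and small $\epsilon$ we therefore have
$$\operatorname{Im}v(z_i-z_j)\le-c\,\phi\,d_{ij}\qquad\text{when } |x_i-x_j|\le r_0 .$$

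The right side of (10) is thus always at most $CM\|w\|^2$. For $T/3\le t\le2T/3$ it is at most $CM\|w\|^2-c\,\mathcal E[w]$, where
$$\mathcal E[w]=\int\Big[\sum_j\big(f(x_j)^{-3}|\nabla_jw|^2+f(x_j)|w|^2\big)+\sum_{i<j}1_{|x_i-x_j|\le r_0}\,d_{ij}\,|w|^2\Big].$$

**Step 4: the dissipation grows faster than $M$.** We claim that
$$\mathcal E[w]\ge\big(cM^{12/11}-CM\big)\|w\|^2 . \tag{11}$$
Put $\ell=M^{1/11}$. Cover the ball $|x|\le\ell$ by the cubes of diameter $r_0$, from a fixed lattice, that meet it. There are at most $C\ell^3$ of them. Partition configuration space by specifying, for each particle, either its cube or that it lies outside them all. It suffices to prove (11) on each piece.

If at least $M/2$ particles are outside, then $\sum_jf(x_j)\ge M\ell/2=M^{12/11}/2$, as required.

Otherwise we use an uncertainty inequality on one cube. For any point $y$ and any $m\ge1$,
$$\sqrt m\,\|g\|^2\le C\big(\|\nabla g\|^2+\|g\|^2\big)+m\,\big\||x-y|\,g\big\|^2 .$$
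To prove it, split the cube at $|x-y|=m^{-1/4}$. The outer part is bounded by the last term. The inner part is bounded by Hölder's inequality and the embedding $H^1\subset L^6$.

Apply this to a particle that shares its cube with $m$ others, and average $y$ over their positions. Then sum over particles. Within a cube we have $f^{-3}\ge c\ell^{-3}$ and $d_{ij}\ge c\ell^{-3}|x_i-x_j|^2$. If $m_1,m_2,\dots$ are the occupation numbers, the ratio $\mathcal E[w]/\|w\|^2$ on this piece is therefore at least
$$c\,\ell^{-3}\sum_\alpha m_\alpha^{3/2}-CM\ \ge\ c\,\ell^{-9/2}M^{3/2}-CM\ =\ cM^{12/11}-CM .$$
The middle step uses convexity and $\sum m_\alpha\ge M/2$. This proves (11).

We can now finish the proof of (5). At the two ends of the time interval the contour is real, and
$$w(0)=e^{\epsilon T\sum f(x_j)}\psi(0),\qquad w(T)=e^{-\epsilon T\sum f(x_j)}\psi(T).$$
A kick multiplies $\|w\|$ by at most $e^{\delta|k_a|}$. Our initial functions $w(0)$ are dense in $L^2$, and $f$ is bounded on the mouths. Integrating (10) therefore gives
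$$\|\tilde B\|\le\exp\big(\delta\kappa+CM-cM^{12/11}\big).$$
Combining this with (8) and with $\|\tilde B\|_1\le\|\tilde B\|^{1/2}\sum_js_j(\tilde B)^{1/2}$ proves (5).

### D. Summation over traversals

We shall also need amplitudes with density insertions. Let $\mathbf a=((k_1,t_1),\dots,(k_m,t_m))$ be a list of wave vectors and times in $[0,T]$. Write $|\mathbf a|=m$ and $\kappa(\mathbf a)=\sum|k_a|$. The list $\bar{\mathbf a}$ has every $k_a$ reversed, $\mathbf a_I$ is the sublist indexed by $I$, and $\mathbf a\mathbf b$ is the union of two lists.

Let $U_M[\mathbf a]$ be the evolution from $0$ to $T$ with the factor $\sum_je^{ik_a\cdot x_j}$ inserted at each time $t_a$. Define $X_{n,N}[\mathbf a]$, $X_n[\mathbf a]$ and $Z[\mathbf a]=X_0[\mathbf a]$ by using it in (4). For a single strand we write $A[\mathbf a]=U_1[\mathbf a]$, which is unitary. We shall prove that
$$\|X_{n,N}[\mathbf a]\|\le C_n\,(n+N)^{|\mathbf a|}\exp\big(\delta\kappa(\mathbf a)-cN^{12/11}\big). \tag{12}$$

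Fix $\pi$, and fix the strand on which each insertion acts. For some $r\le n$, the strands fall into four groups:

1. $n-r$ strands run from $\psi$ to $\chi$.
2. $r$ strands run from $\psi$ to $V_+$.
3. $r$ strands run from $V_-$ to $\chi$.
4. $M=N-r$ *internal* strands run from $V_-$ to $V_+$.

Keep the interactions among the internal strands exactly. Expand in a Dyson series in the remaining pair potentials, of which there are at most $2n(n+N)$, and write each as a Fourier integral. Every term then has the form $A_1\otimes A_2\otimes A_3\otimes B$. Each $A_i$ is a tensor product of operators $A[\cdot]$, one for each strand in group $i$, and $B$ is a kicked evolution of the internal strands.

Apart from the factor $W^{\otimes N}$ and permutations of variables, the operator to be traced in (4) is now
$$\tilde B\otimes\big(P_+^{\otimes r}A_2\,\Theta\,A_3P_-^{\otimes r}\big).$$
Here $\Theta$ is the partial trace of $|(A_1\otimes1)\psi\rangle\langle\chi|$ over the first group. Since $\|\Theta\|_1\le\|\psi\|\|\chi\|$, this operator is of trace class, with trace norm at most $\|\tilde B\|_1\|\psi\|\|\chi\|$.

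The trace in (4) is a bounded linear functional of the second tensor factor. By the duality between trace-class and bounded operators, the term contributes to $X_{n,N}[\mathbf a]$ an operator
$$Q_+^{\otimes n}\big(A_1\otimes A_3\,P_-^{\otimes r}\,\mathcal C\,P_+^{\otimes r}A_2\big)Q_-^{\otimes n},\qquad\|\mathcal C\|\le\|\tilde B\|_1, \tag{13}$$
again up to permutations. The operator $\mathcal C$ depends linearly on $\tilde B$.

Each Dyson vertex gives at most one kick to the internal strands. After applying (5), the sum over all vertices therefore costs a factor of at most
$$\exp\Big(2n(n+N)\,\lambda T\int|\hat v(k)|e^{\delta|k|}d^3k\Big).$$
The permutations contribute $(n+N)!/(n!N!)\le2^{n+N}$, and the placement of the insertions contributes $(n+N)^{|\mathbf a|}$. Since $M\ge N-n$, all factors exponential in $N$ are absorbed by (5). This proves (12), and with it (A).

The operator $X_n[\mathbf a]$ is also strongly continuous in the entries of $\mathbf a$. The $A_i$ and $B^*$ are strongly continuous, since kicks at equal times commute. By (7), $\tilde B$ is approximated in trace norm, locally uniformly, by $\Pi\tilde B$ with $\Pi$ a projection of finite rank. Hence $\tilde B$ is continuous in trace norm, and (13) is strongly continuous. Dominated convergence gives the same for the sum.

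Finally, we record the Dyson expansion that separates one strand from the others:
$$U_{M+1}[\mathbf a]=\sum_I\int\mathcal D\mathbf b\;U_M[\mathbf a_{I^c}\mathbf b]\otimes A[\mathbf a_I\bar{\mathbf b}]. \tag{14}$$
Here $\mathbf b=((q_1,s_1),\dots,(q_l,s_l))$, and
$$\int\mathcal D\mathbf b=\sum_{l=0}^\infty\frac{(-i\lambda)^l}{l!}\prod_{j=1}^l\int_0^Tds_j\int\hat v(q_j)\,d^3q_j .$$
When this is combined with (12), the sum over $l$ produces only a factor $e^{C(n+N)}$. Such expansions therefore converge absolutely, jointly with the sum over $N$. By (2), this remains true if each vertex carries an extra factor $Ce^{\delta|q_j|}$.

## III. NONUNITARITY FOR A BROAD CLASS OF TIME MACHINES

The idea of the proof is that one very fast incoming particle acts on everything else as a weak external potential. Unitarity for $n+1$ particles therefore implies that the $n$-particle evolution stays unitary, to first order, under such a perturbation. Repeating this gives constraints on the vacuum amplitude that no wormhole can satisfy.

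The response of $X_n^*X_n$ to external potentials is described by
$$R_n[\mathbf a]=\sum_I(-1)^{|I|}\,X_n[\bar{\mathbf a}_I]^*\,X_n[\mathbf a_{I^c}],\qquad R_n[\emptyset]=X_n^*X_n . \tag{15}$$
We first prove two implications.

**(i)** *If $X_{n+1}^*X_{n+1}$ is a multiple of the identity, then $X_n^*X_n$ is the same multiple of the identity.*

**(ii)** *If $R_{n+1}[\mathbf a]$ is a multiple of the identity for every list of length $m$, then $R_n[\mathbf a']=0$ for every list of length $m+1$.*

### A. A fast probe

Choose any direction as the third axis, and let
$$g_p(y)=\beta(y_\perp)\,p^{-1/2}\alpha(-y_3/p)\,e^{ipy_3}.$$
The function $\alpha$ is real and smooth, has $\int\alpha^2=1$, and is supported in $[s_0,T-s_0]$ for some $s_0>0$. The Fourier transform $\hat\beta$ is smooth and compactly supported. For large $p$, this packet is far to one side of the mouths at $t=0$ and far to the other side at $t=T$.

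Let $\psi$ be a compactly supported $n$-particle state, and let $\mathcal S$ be the (anti)symmetrizing projection. Put $\Psi_p=\sqrt{n+1}\,\mathcal S(\psi\otimes g_p)$. Define $g_p'$ and $\Psi_p'$ in the same way from $\beta'$ and $\psi'$. For large $p$,
$$\langle\Psi_p',\Psi_p\rangle=\langle\psi',\psi\rangle\langle\beta',\beta\rangle .$$

We first show that the probe neither enters the wormhole nor exchanges with another particle. Let $\Omega$ project onto a fixed slab $|y_3|\le L'$ that contains the mouths and the supports of $\psi,\psi'$ in each variable. For all lists $\mathbf c,\mathbf c'$ and all large $p$,
$$\|\Omega A[\mathbf c]g_p\|+\|\Omega A[\mathbf c']^*A[\mathbf c]g_p\|\le Cp^{-2}e^{\delta\kappa(\mathbf c\mathbf c')}. \tag{16}$$
This is trivial if $\kappa(\mathbf c\mathbf c')\ge s_0p/2T$. Otherwise the kicks displace the packet by less than $s_0p/2$, because
$$K_t^*e^{ik\cdot y}K_t=e^{ik\cdot(y+t\hat p)}. \tag{17}$$
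The second term in (16) then vanishes. For the first term, note that the longitudinal envelope has second derivative $O(p^{-2})$ in norm. Hence $Kg_p$ is within $O(p^{-2})$ of a function supported in $y_3\ge s_0p$. This proves (16).

Now apply $X_{n+1}[\mathbf a]$ to $\psi\otimes g_p$. By (13) and (16), the terms in which the probe ends on $V_+$ sum to $O(p^{-2})$. In the remaining terms it ends in one of the $n+1$ outgoing variables. Equation (14) then gives
$$X_{n+1}[\mathbf a]\Psi_p=\sqrt{n+1}\;Q_+^{\otimes(n+1)}\mathcal S\,\Xi_p[\mathbf a]+O(p^{-2}),$$
$$\Xi_p[\mathbf a]=\sum_I\int\mathcal D\mathbf b\;X_n[\mathbf a_{I^c}\mathbf b]\psi\otimes A[\mathbf a_I\bar{\mathbf b}]g_p .$$

In the inner product of two such vectors, $(n+1)\mathcal S$ produces one direct term and $n$ exchange terms. By (13), each of the first $n$ variables lies, term by term, in the range of some $Q_+A[\mathbf c']\Omega$. Every exchange term thus contains a factor $\Omega A[\mathbf c']^*Q_+A[\mathbf c]g_p$, which is controlled by (16). The same estimate allows us to drop the $Q_+$ that acts on the probe in the direct term. These errors are summable by the last remark of Sec. II. Hence
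$$\langle\Psi_p',R_{n+1}[\mathbf a]\Psi_p\rangle=\sum_I(-1)^{|I|}\big\langle\Xi_p'[\bar{\mathbf a}_I],\,\Xi_p[\mathbf a_{I^c}]\big\rangle+O(p^{-2}). \tag{18}$$

Expand the right side, and reverse the sign of the integration variables $q_j$ in the bra. Consider a term with $l$ vertices in all, in which a subset $I'$ of the insertions acts on the probe. Its integrand is $\prod\hat v(q_j)$ times two factors.

The first factor has the form $\langle X_n[\cdots]\psi',X_n[\cdots]\psi\rangle$. It is continuous, independent of $p$, and bounded by (12).

The second factor belongs to the probe. Put
$$\mathsf k=\sum_{a\in I'}k_a-\sum_jq_j,\qquad \mathsf d=\sum_{a\in I'}t_ak_a-\sum_js_jq_j .$$
By (17), this factor equals a continuous phase, independent of $p$, times
$$\langle g_p',e^{i\mathsf k\cdot y}e^{i\mathsf d\cdot\hat p}g_p\rangle=\langle\beta',e^{i\mathsf k_\perp\cdot y}e^{i\mathsf d_\perp\cdot\hat p}\beta\rangle\;e^{ip\mathsf d_3}\,\Lambda(p\mathsf k_3,\mathsf d_3/p), \tag{19}$$
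where
$$\Lambda(u,d)=\int\alpha(s)\alpha(s-d)e^{-ius}ds,\qquad|\Lambda(u,d)|\le\frac{C}{1+u^2}.$$

To prove (i), take $\mathbf a=\emptyset$ and $\beta'=\beta$. For $l\ge1$ we have $\mathsf k_3\ne0$ almost everywhere, so those terms vanish as $p\to\infty$ by dominated convergence. The term $l=0$ is $\langle\psi',X_n^*X_n\psi\rangle\|\beta\|^2$. Compactly supported states are dense, so (i) follows.

To prove (ii), fix $k\neq0$ with $\hat v(k)\ne0$, and take the third axis perpendicular to $k$. By continuity it suffices to treat generic lists $\mathbf a$. We therefore assume that for every nonempty $I'$,
$$\sum_{a\in I'}k_{a,3}\ne0,\qquad k+\sum_{a\in I'}k_{a,\perp}\ne0 .$$
Let $\hat\beta$ be supported in a very small disk about the origin, and put $\hat\beta'(\xi)=\hat\beta(\xi+k)$. Then $\langle\beta',\beta\rangle=0$, so by hypothesis the left side of (18) vanishes. We multiply (18) by $p$ and take the limit.

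The terms with $l=0$ are zero if $I'$ is empty, and $O(p^{-2})$ otherwise. They do not contribute.

For $l\ge1$, the transverse factor in (19) vanishes unless $\mathsf k_\perp$ is close to $-k$. Hence $|\sum_jq_{j,\perp}|\ge c$. Split the domain according to which $|q_{j,\perp}|$ is largest, and call that vertex number 1. Then $|q_{1,\perp}|\ge c/l$, and (2) gives
$$|\hat v(q_1)|e^{\delta|q_1|}\le Cl^2e^{-\delta|q_{1,\perp}|}.$$

Use $u=p\mathsf k_3$ as an integration variable in place of $q_{1,3}$. This absorbs the factor $p$. The integrand now has an integrable majorant that is independent of $p$ and summable over all terms. Apart from the factor $e^{ip\mathsf d_3}$, it converges pointwise, and hence in $L^1$. The remaining phase is
$$p\mathsf d_3=us_1+p\Big[\sum_{a\in I'}(t_a-s_1)k_{a,3}-\sum_{j\ge2}(s_j-s_1)q_{j,3}\Big].$$

If $l\ge2$, the integral over $s_2$ tends to zero for almost every $q_{2,3}$, by the Riemann–Lebesgue lemma. If $l=1$ and $I'\ne\emptyset$, the integral over $s_1$ tends to zero for the same reason.

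There remain two terms with $l=1$ and $I'=\emptyset$, one with its vertex in the ket and one with its vertex in the bra. They have opposite signs, and they combine into $R_n$ for a longer list. Since $\int e^{ius}\Lambda(u,0)\,du=2\pi\alpha(s)^2$, the limit is
$$-2\pi i\lambda\int ds\,\alpha(s)^2\int_{q_3=0}d^2q\;\hat v(q)\,\langle\beta',e^{-iq\cdot(y+s\hat p)}\beta\rangle\,\big\langle\psi',R_n[\mathbf a\,(q,s)]\psi\big\rangle . \tag{20}$$

This expression must vanish. Let $\hat\beta\ge0$ tend to a delta function. The transverse matrix element then tends to $\delta^2(q-k)$ times a phase. Let $\alpha^2$ tend to a delta function at $t$. We obtain $R_n[\mathbf a\,(k,t)]=0$. The allowed $\mathbf a$, $k$ and $t$ are dense, so continuity gives (ii).

### B. The constraints have no solution

Suppose that $X_n^*X_n$ is a multiple of the identity for infinitely many $n$. By (i) this holds for all $n$. Repeated use of (ii) then gives
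$$R_0[\mathbf a]=0\quad\text{for every nonempty list }\mathbf a . \tag{21}$$

By (12), the functions
$$Z[\mathbf a](\zeta)=\sum_N\zeta^NX_{0,N}[\mathbf a]$$
are entire. At $\zeta=e^{i\theta}$ they are the amplitudes for the wormhole $e^{i\theta}W$. Let $R_0[\mathbf a](\theta)$ be the corresponding expression (15). An insertion with $k=0$ is just a factor $N$, and therefore
$$-i\,\partial_\theta R_0[\mathbf a](\theta)=R_0[\mathbf a\,(0,t)](\theta). \tag{22}$$
By (21), all derivatives of these real-analytic functions vanish at $\theta=0$. Hence $|Z(e^{i\theta})|$ is constant, and $R_0[\mathbf a](\theta)=0$ for all $\theta$ and all nonempty $\mathbf a$.

The first of these facts implies that $Z(\zeta)\overline{Z(1/\bar\zeta)}$ is constant for $\zeta\ne0$. Since $Z(0)=1$, the function $Z(\zeta)$ is bounded at infinity. By Liouville's theorem, $Z(\zeta)\equiv1$.

Next we show, by induction on $|\mathbf a|$, that $Z[\mathbf a](\zeta)\equiv0$ for nonempty $\mathbf a$. If this holds for all shorter nonempty lists, only two terms of (15) survive:
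$$Z[\mathbf a](e^{i\theta})+(-1)^{|\mathbf a|}\,\overline{Z[\bar{\mathbf a}](e^{i\theta})}=0 .$$
Because $X_{0,0}[\mathbf a]=0$, the first term contains only positive Fourier modes and the second only negative ones. Both must vanish.

In particular, take the coefficient of $\zeta$ for the list $((k,0),(k',T))$. It gives
$$\operatorname{Tr}\big(We^{ik'\cdot x}Ke^{ik\cdot x}P_-\big)=0\qquad\text{for all }k,k' .$$
The kernel $K(x,y)$ is smooth and nowhere zero. For $g,h\in C_c^\infty(\mathbb R^3)$, the function $g(x)\overline{h(y)}/K(x,y)$ is therefore an absolutely convergent superposition of the waves $e^{ik'\cdot x+ik\cdot y}$. The trace norm of the operator above does not depend on $k,k'$, so we may form this superposition inside the trace. The result is $\langle h,Wg\rangle=0$ for all $g,h$.

Thus $W=0$, which contradicts $W^*W=P_+$. This proves (B).

## IV. NONUNITARITY FOR A SINGLE PARTICLE

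### A. Politzer's machine

Let $V_\pm=V$, $P_\pm=P$ and $W=e^{i\theta}P$. The phase is included so that both fermionic conventions are covered.

Suppose that some $X_n$ with $n\ge1$ is a nonzero multiple of an isometry. By (i) and (ii), $Z\ne0$ and
$$\bar Z\,Z[(k,t)]=Z\,\overline{Z[(-k,t)]} . \tag{23}$$
This says that the density of time travelers, normalized by $Z$, is real. We shall show that this is incompatible with the mouth having an edge.

In $Z[(k,T/2)]$, relabel the strands so that the insertion acts on the last one, and separate that strand by (14). It evolves by $A=A[(k,T/2)\,\bar{\mathbf b}]$.

The permutations that fix the last strand give $Z[\mathbf b]\operatorname{Tr}(WAP)$. Any other permutation is a transposition of the last strand with some strand $j$, times a permutation of the rest. It gives the trace of $A$ against a one-particle operator, obtained by tracing out all the other strands except $j$. Partial traces do not increase the trace norm. Hence
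$$Z[(k,T/2)]=\sigma\int\mathcal D\mathbf b\,\Big\{e^{i\theta}Z[\mathbf b]\operatorname{Tr}(PAP)+\operatorname{Tr}\big(\Gamma[\mathbf b]A\big)\Big\}. \tag{24}$$
Here $\Gamma[\mathbf b]=P\,\Gamma[\mathbf b]P$ is independent of $k$, and (5) gives
$$\int|\mathcal D\mathbf b|\,\big(|Z[\mathbf b]|+\|\Gamma[\mathbf b]\|_1\big)<\infty .$$

The kernel of a kicked free particle is the standard Gaussian
$$A[\mathbf c](x,y)=K(x,y)\exp\Big(i\sum_ak_a\cdot\big(y+\tfrac{t_a}{T}(x-y)\big)-\frac i2\sum_{a,a'}k_a\cdot k_{a'}\,G(t_a,t_{a'})\Big),$$
where $G(s,t)=\min(s,t)-st/T$. In our case this gives
$$A(x,y)=e^{-iTk^2/8}\,e^{ik\cdot(\frac{x+y}2+y_{\mathbf b})}A[\bar{\mathbf b}](x,y),\qquad y_{\mathbf b}=\sum_jq_j\,G(T/2,s_j).$$

Write $\Gamma[\mathbf b]=\sum_r\gamma_r|g_r\rangle\langle h_r|$ for the singular value decomposition. Equation (24) becomes
$$Z[(k,T/2)]=e^{-iTk^2/8}\int e^{ik\cdot x}\nu(x)\,d^3x,\qquad\nu(x)=\sigma\int\mathcal D\mathbf b\;\nu_{\mathbf b}(x-y_{\mathbf b}), \tag{25}$$
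with
$$\nu_{\mathbf b}(x)=e^{i\theta}Z[\mathbf b]\,1_V(x)A[\bar{\mathbf b}](x,x)+8\sum_r\gamma_r\int\overline{h_r(2x-y)}\,A[\bar{\mathbf b}](2x-y,y)\,g_r(y)\,d^3y . \tag{26}$$
Each $\nu_{\mathbf b}$ is supported in $[-L,L]^3$ and bounded by $C(|Z[\mathbf b]|+\|\Gamma[\mathbf b]\|_1)$. Thus $\nu\in L^1$.

We now examine the continuity of $\nu$. The second term of (26) is continuous, because translations are continuous in $L^2$ and the kernel is bounded and continuous. By dominated convergence, so is its contribution to $\nu$.

For the first term, consider the nonempty lists $\mathbf b$. Since $G(T/2,s)>0$ for $0<s<T$, the shift $y_{\mathbf b}$ has a density $\varrho\in L^1(\mathbb R^3)$ under the finite measure $|Z[\mathbf b]|\,|\mathcal D\mathbf b|$. As $x'\to x$, the change due to the factor $1_V$ is at most
$$C\int\varrho(y)\,\big|1_V(x'-y)-1_V(x-y)\big|\,d^3y .$$
This tends to zero, because the integrand is supported in a set whose volume tends to zero. The change due to the kernel tends to zero by dominated convergence.

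Only the first term for the empty list remains, and we conclude that
$$\nu=\sigma e^{i\theta}(2\pi iT)^{-3/2}\,Z\;1_V+(\text{a continuous function}). \tag{27}$$

On the other hand, inserting (25) in (23) gives
$$Z\bar\nu=\bar Z\,K_{T/2}\,\nu .$$
The right side is the convolution of an integrable function with a bounded continuous kernel, so it is continuous. Since $Z\neq0$, Eq. (27) then implies that $1_V$ agrees almost everywhere with a continuous function. That is impossible for a bounded set of positive volume. This proves (C).

### B. Gain of probability

Return to general mouths and to the wormholes $e^{i\theta}W$. The coefficient of $\zeta$ in $Z(\zeta)$ is $\sigma\operatorname{Tr}(WKP_-)$. If it is nonzero, the argument of Sec. III B shows that $|Z(e^{i\theta})|^2$ is not constant. Its derivative is periodic and real analytic, so it has finitely many zeros in a period and takes both signs. By (ii) and (22), $X_1$ can be a multiple of an isometry only at those zeros. This is the first part of (D).

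Now suppose that $\hat v$ is continuous and nonzero at $k=0$. Then $|\hat v(q)|\le Ce^{-3\delta|q|}$, and the majorant used in deriving (20) needs no lower bound on $|q_{1,\perp}|$. We may therefore repeat that calculation with $n=0$, $\mathbf a=\emptyset$ and $\beta'=\beta$. It gives
$$\|X_1g_p\|^2=|Z|^2\|g_p\|^2+\frac{\Delta}{p}+o(p^{-1}),$$
where $\Delta$ is the expression (20).

As $\hat\beta\ge0$ tends to a delta function, Eq. (22) shows that $\Delta$ tends to a positive multiple of
$$-\lambda\,\hat v(0)\,\partial_\theta|Z(e^{i\theta})|^2 .$$
This is positive on a nonempty open set of phases, and $Z\ne0$ there. For such a phase, a sufficiently broad and fast packet has $\|X_1g_p\|>|Z|\,\|g_p\|$. This completes the proof of (D).

## V. CONCLUSIONS

For the repulsive forces considered here, the path integral through a time machine exists in the continuum at every coupling strength. The repulsion itself supplies the convergence, for bosons as well as fermions. The evolution is unitary only when the coupling vanishes, and no tuning of the mouths, the wormhole or the coupling restores unitarity. The proposals for interpreting or repairing a nonunitary evolution [18] thus have a well-defined family of continuum operators on which to be tested.

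Three of the authors of Ref. [5] suggested that unitarity is lost because a self-interacting particle can be trapped in the machine forever. Trapping could only lower the outgoing probability. Result (D) shows that, with the usual normalization by the vacuum amplitude, the probability can also rise above one.

Several questions remain. For a completely general wormhole we have no bound on the number $n_0$ in (B). We have not excluded machines with $Z=0$, for which the usual normalization is unavailable, although (A)–(C) still apply to them. Our estimates use both smoothness and repulsion, so they do not cover attractive forces, contact forces or the unsoftened Coulomb potential. They also do not cover hard spheres, but (C) shows that Politzer's unitary hard-sphere amplitude has no exact counterpart among the potentials treated here.

## REFERENCES

[1] M. S. Morris, K. S. Thorne and U. Yurtsever, Phys. Rev. Lett. **61**, 1446 (1988).

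[2] F. Echeverria, G. Klinkhammer and K. S. Thorne, Phys. Rev. D **44**, 1077 (1991).

[3] J. L. Friedman, N. J. Papastamatiou and J. Z. Simon, Phys. Rev. D **46**, 4442 (1992).

[4] H. D. Politzer, Phys. Rev. D **46**, 4470 (1992), hep-th/9207076.

[5] D. S. Goldwirth, M. J. Perry, T. Piran and K. S. Thorne, Phys. Rev. D **49**, 3951 (1994), gr-qc/9308009.

[6] M. Czachor, arXiv:1805.12129; J. E. Gough, arXiv:2411.08543.

[7] J. L. Friedman, N. J. Papastamatiou and J. Z. Simon, Phys. Rev. D **46**, 4456 (1992).

[8] D. G. Boulware, Phys. Rev. D **46**, 4421 (1992).

[9] S. Rosenberg, Phys. Rev. D **57**, 3365 (1998), hep-th/9707103.

[10] H. D. Politzer, Phys. Rev. D **49**, 3981 (1994), gr-qc/9310027.

[11] C. J. Fewster, A. Higuchi and C. G. Wells, Phys. Rev. D **54**, 3806 (1996), gr-qc/9603045.

[12] M. Araújo, P. A. Guérin and Ä. Baumeler, arXiv:1706.09854.

[13] S. Albeverio and R. Høegh-Krohn, *Mathematical Theory of Feynman Path Integrals* (Springer, Berlin, 1976).

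[14] N. Hayashi and S. Saitoh, Ann. Inst. H. Poincaré Phys. Théor. **52**, 163 (1990).

[15] W. Hunziker, Ann. Inst. H. Poincaré Phys. Théor. **45**, 339 (1986).

[16] C. S. Morawetz, Proc. R. Soc. London A **306**, 291 (1968); R. B. Lavine, Commun. Math. Phys. **20**, 301 (1971).

[17] V. Enss and R. Weder, J. Math. Phys. **36**, 3902 (1995).

[18] J. B. Hartle, Phys. Rev. D **49**, 6543 (1994); A. Anderson, gr-qc/9405058; C. J. Fewster and C. G. Wells, hep-th/9409156.
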